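\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\cA{{\mathcal{A}}}
\def\cB{{\mathcal{B}}}
\def\cW{{\mathcal{W}}}
\def\cT{{\mathcal{T}}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Deformed Virasoro and W-constraints for the $q$-KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the $p$-reduced $q$-KP hierarchy, a deformed string equation $QP-\kappa PQ=1$ is shown to be equivalent to deformed W-constraints of all spins. The known Virasoro and W-constraints are their limit as $\kappa\to1$. Solutions of finite order exist only for $\kappa=q^{pm}$, $m\geq1$, and all of them satisfy the new constraints. For a background of degree one the constraints have a unique normalized solution. It is a tau function which deforms the generalized Kontsevich partition function, and it converges when $|\kappa|\neq1$.
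\end{abstract}

\section{Introduction}

Replacing the derivative $\partial_x$ by the $q$-derivative $\partial_q$ of quantum calculus \cite{kac} turns many soliton equations into integrable $q$-difference equations. The $q$-KdV hierarchies \cite{frenkel,klr} and the $q$-deformed Kadomtsev-Petviashvili ($q$-KP) hierarchy \cite{iliev,ahv} arose in this way in the 1990s.

In the classical theory, a $p$-reduced tau function which satisfies the string equation $[Q,P]=1$ is annihilated by W-constraints of all spins \cite{ks,fkn,avm}. For the simplest shift of the times they have a unique solution, the generalized Kontsevich partition function \cite{kontsevich,avm}; see \cite{bbccn} for a recent treatment. For the $q$-KP hierarchy, Tu \cite{tu} found the additional symmetries, and the string equation $[Q,P]=1$ was studied in \cite{thsc}. Tian, He and Cheng \cite{thc} then gave the constraints $L_k$, $k\geq-1$, and $w_m$, $m\geq-2$. These are the classical operators with shifted times, so neither the string equation nor the algebra of constraints is deformed. We shall see that the operator $P$ of that string equation never has finite order.

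Deformed Virasoro and W-algebras were introduced in \cite{skao,ff}, and they give Ward identities of $q$-deformed eigenvalue integrals \cite{nz,clz}. Closest to our setting is the work of Bershtein and Gonin \cite{bg}, who realized these algebras (with equal deformation parameters) on the Fock space of one boson and studied Whittaker vectors. Kac-Schwarz operators of $q$-difference type occur in topological string theory \cite{tn}, and a similarity reduction of a different $q$-KP system gives $q$-Painlev\'e equations \cite{kny}. Melong and Wulkenhaar \cite{mw} recently proposed another deformation of W-constraints and loop equations, built on $q$-derivatives in the times. To our knowledge, a tau function which satisfies deformed W-constraints and tends to the Kontsevich partition function has not been constructed before.

The purpose of this article is to deform the constraints of \cite{thc} by a parameter $\kappa$, independent of $q$, and to solve them. The results are the following.
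\begin{itemize}
\item The string equation $QP-\kappa PQ=1$ is equivalent to explicit constraints $W_{a,b}$ of all spins, and to regularity of the $p$ deformed W-currents (Theorem 1). The operators of \cite{thc} come from $b=1,2$ as $\kappa\to1$.
\item If $P$ has finite order, then $\kappa=q^{pm}$ with $m\geq1$, and the deformed constraints hold (Theorem 2).
\item For a background of degree one the constraints have a unique normalized solution $Z$, and it is a tau function (Theorem 3). It is regular at $\kappa=1$ and convergent for $|\kappa|\neq1$ (Theorem 4).
\end{itemize}
The method combines the invariant subspaces of Kac and Schwarz \cite{ks} with a difference version of the determinantal formulas of Berg\`ere, Borot and Eynard \cite{bbe}.

Section 2 collects the facts we need about the KP and $q$-KP hierarchies. Section 3 contains the theorems and their proofs, and Section 4 discusses their scope.

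\section{$q$-calculus and $q$-KP hierarchy}

Throughout, $q\in\C^*$ is not a root of unity. Put
$$\theta f(x)=f(qx),\qquad \partial_q=\frac{1}{(q-1)x}(\theta-1),\qquad (n)_q=\frac{q^n-1}{q-1},$$
so that $\partial_q\theta=q\theta\partial_q$. Let $t=(t_1,t_2,\dots)$, $\deg t_n=n$, $\partial_n=\partial/\partial t_n$ and $\xi(t,z)=\sum t_nz^n$. The $q$-exponential is
$$e_q(xz)=\sum_{n\geq0}\frac{(xz)^n}{(n)_q!}=e^{\xi([x]_q,z)},\qquad
[x]_q=\Big(\frac{(1-q)^nx^n}{n(1-q^n)}\Big)_{n\geq1}.$$
It satisfies $e_q(qxz)=(1+(q-1)xz)e_q(xz)$. Series in $\partial_q^{-1}$ are multiplied by the rule
$\partial_q^n\circ f=\sum_{k\geq0}\binom nk_q\theta^{n-k}(\partial_q^kf)\partial_q^{n-k}$.

A solution of the $q$-KP hierarchy is an operator $L=S\partial_qS^{-1}$, where
$$S=1+\sum_{k\geq1}s_k\partial_q^{-k},\qquad s_k\in\C[[x,t]],\qquad \partial_nS=-(L^n)_-S.$$
Its wave function $w_q=Se_q(xz)e^{\xi(t,z)}$ satisfies $Lw_q=zw_q$ and $\partial_nw_q=(L^n)_+w_q$. If $h(z)=1+O(z^{-1})$ has constant coefficients, then replacing $S$ by $Sh(\partial_q)$ preserves $L$ and multiplies $w_q$ by $h(z)$.

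We use three standard facts about the classical KP hierarchy \cite{dkjm,asv,hb}. They involve the vertex operator
$$X(\mu,\lambda)\tau=e^{\xi(t,\mu)-\xi(t,\lambda)}\,\tau(t-[\mu^{-1}]+[\lambda^{-1}]),\qquad [z]=(z^n/n)_{n\geq1}.$$
Colons mean that derivatives are placed to the right.

\medskip
\noindent\textbf{(K1)} Tau functions $\tau\in\C[[t]]$ with $\tau(0)=1$ correspond bijectively to subspaces $U\subset\C((z^{-1}))$ complementary to $z^{-1}\C[[z^{-1}]]$. For each $a\geq0$, the space $U[[t]]$ contains exactly one series $w_a=(z^a+O(z^{-1}))e^{\xi(t,z)}$. The wave function is $w_0$.

\medskip
\noindent\textbf{(K2)} The kernel $K(\mu,\lambda)=X(\mu,\lambda)\tau/((\mu-\lambda)\tau)$, expanded for large $\lambda$, equals
$-e^{-\xi(t,\lambda)}\sum_{a\geq0}w_a(\mu)\lambda^{-a-1}$. It satisfies the Fay identity
$$\det\big(K(\mu_i,\lambda_j)\big)\,\tau=\det\Big(\frac1{\mu_i-\lambda_j}\Big):\!\prod_iX(\mu_i,\lambda_i)\!:\tau .$$

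\noindent\textbf{(K3)} Let $B$ be a finite sum of dilations of $z$ with Laurent polynomial coefficients, and let $B_\mu$ be the same operator acting in $\mu$. Put
$$\widehat B=\Res_z\Big[B_\mu\frac{X(\mu,z)-1}{\mu-z}\Big]_{\mu=z},$$
where $\Res_z$ is the coefficient of $z^{-1}$. This is the usual projective action on the Fock space. In particular $[\widehat B,\widehat{B'}]-\widehat{[B',B]}$ is a scalar, and $BU\subset U$ if and only if $\widehat B\tau\in\C\tau$. If $B$ is homogeneous of degree $n$ in $z$, then $\widehat B$ lowers the degree in $t$ by $n$. For $n\geq1$ one has $\widehat{z^n}=\partial_n$.

\medskip
\noindent\textbf{Lemma 1.} The wave functions of the $q$-KP hierarchy are exactly the series $w_q=w_0(t+[x]_q;z)$, where $w_0$ is a KP wave function.

\noindent\textbf{Proof.} Iliev \cite{iliev} proved that these series are $q$-wave functions. Conversely, let $w_q$ be given. The $\C[[x,t]]$-module generated by the $\partial_q^kw_q$, $k\geq0$, is stable under $\partial_q$ and all $\partial_n$. Hence all Taylor coefficients of $w_q$ lie in the span $U$ of the series $\partial_q^kw_q|_{x=t=0}=z^k+\cdots$. Let $w_0$ be the wave function of $U$. Then $w_q-w_0(t+[x]_q;z)$ lies in $U[[x,t]]$ and has the form $O(z^{-1})e_q(xz)e^{\xi}$. A lowest nonzero Taylor coefficient of it would lie in $U\cap z^{-1}\C[[z^{-1}]]=0$. \hfill$\square$

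\medskip
The tau function of $w_q$ is $\tau_q(x,t)=\tau(t+[x]_q)$. The substitution $t\to t+[x]_q$ turns $X$ into the vertex operator of \cite{tu},
$$X_q(\mu,\lambda)=e_q(x\mu)e_q(x\lambda)^{-1}X(\mu,\lambda).$$
Thus an identity for $X_q$ and $\tau_q$ holds if and only if it holds at $x=0$.

\section{Deformed Virasoro and W-constraints for the $q$-KP hierarchy}

Fix $p\geq2$. We call a series \emph{$p$-reduced} if it does not depend on $t_p,t_{2p},\dots$. If $\tau_q$ is $p$-reduced, then $z^pU\subset U$ by (K3), and $Q=L^p$ is a $q$-difference operator.

Let $\rho\in\C^*$ be not a root of unity, and fix $\rho^{1/2}$. Put
$$\kappa=\rho^p,\quad \hbar=\kappa-1,\quad v=z^p,\quad \omega=e^{2\pi\sqrt{-1}/p},\quad z_i=\omega^iz\quad(0\leq i<p),$$
$$\sigma f(z)=\rho^{(1-p)/2}f(\rho z),\qquad D=\frac1{\hbar v}(\sigma-1).$$
The operator $D$ is the $\kappa$-derivative in $v$, conjugated by $z^{(p-1)/2}$.

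A \emph{background} is a Laurent polynomial $y\in z^{1-p}\C[z]$. It determines a polynomial $g$, a series $V\in z\C[[z]]$ and an operator $A$ by
\begin{equation}\label{A}
g=1+\hbar vy,\qquad V(\rho z)-V(z)=\log g(z),\qquad A=e^{-V}De^{V}=\frac1{\hbar v}(g\sigma-1).
\end{equation}
The coefficients of $V$ play the role of the shift of the times. We have $A=D+y\sigma$ and $Av-\kappa vA=1$.

We say that $\tau_q$ satisfies the \emph{deformed string equation} with background $y$ if $AU\subset U$. The series $\partial_q^kw_q|_{x=t=0}$ form a basis of $U$. So this condition means that $Aw_q=Pw_q$ for an operator $P=\sum_{k\geq0}a_k(x,t)\partial_q^k$ whose coefficients tend to zero in $\C[[x,t]]$. For $p$-reduced $\tau_q$, the relation $Av-\kappa vA=1$ then becomes
\begin{equation}\label{string}
QP-\kappa PQ=1 .
\end{equation}

We now introduce two families of operators. The first one is
\begin{equation}\label{Wab}
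W_{a,b}=\Res_z z^{pa}\big[D_\mu^bF(\mu,z)\big]_{\mu=z},\qquad a\in\Z,\quad b\geq0,
\end{equation}
where
$$F(\mu,z)=\frac{e^{V(\mu)-V(z)}X_q(\mu,z)}{\mu-z}-\frac{p\,z^{p-1}(\mu/z)^{(p-1)/2}}{\mu^p-z^p}.$$
To make it explicit, write $D^b=(\hbar v)^{-b}\sum_{j=0}^bd_{bj}\sigma^j$ with constants $d_{bj}$. Then
\begin{equation}\label{WE}
\sum_{a\in\Z}W_{a,b}v^{-a-1}=(\hbar v)^{-b}\sum_{j=0}^bd_{bj}E_j(v),
\end{equation}
where, for $j\geq1$,
\begin{align*}
E_0&=\sum_i\frac{V'(z_i)+\partial_\mu X_q(\mu,z_i)|_{\mu=z_i}}{pz_i^{p-1}},\\
E_j&=\frac{\rho^{j(1-p)/2}}{p(\rho^j-1)v}\sum_i g(z_i)g(\rho z_i)\cdots g(\rho^{j-1}z_i)X_q(\rho^jz_i,z_i)-\frac p{(\kappa^j-1)v}.
\end{align*}
By \eqref{A}, at $x=0$ the operator $W_{a,b}$ differs from $\widehat{v^aA^b}$ by a scalar.

The second family consists of $T_0=1$ and the currents
\begin{equation}\label{T}
T_k(v)=c^k\sum_{|I|=k}\ \prod_{\substack{i,j\in I\\ i<j}}f_{ij}\ :\!\prod_{i\in I}g(z_i)X_q(\rho z_i,z_i)\!:\ ,\qquad 1\leq k\leq p,
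\end{equation}
where $I\subset\{0,\dots,p-1\}$ and
$$c=\frac{\rho^{(1-p)/2}\hbar}{p(\rho-1)},\qquad
f_{ij}=\frac{\rho(\omega^i-\omega^j)^2}{(\rho\omega^i-\omega^j)(\omega^i-\rho\omega^j)}.$$
For $g=1$ and $x=0$ these are deformed W-currents of the kind considered in \cite{bg}. For example, when $p=2$ and the even modes are dropped, $T_1$ is their odd bosonization of the deformed Virasoro current of \cite{skao}. We shall use only formula \eqref{T}. Put
\begin{equation}\label{cW}
\cW_k(v)=(\hbar v)^{-k}\sum_{j=0}^k(-1)^{k-j}\binom{p-j}{k-j}T_j(v),
\qquad\text{so that}\qquad T_p=\sum_{k=0}^p(\hbar v)^k\cW_k .
\end{equation}

Suppose that $vU\subset U$. Then $w_0,\dots,w_{p-1}$ is a basis of $U[[t]]$ over $\C[v][[t]]$, and of $\C((z^{-1}))[[t]]$ over $\C((v^{-1}))[[t]]$. Define $p\times p$ matrices $\cA(v,t)$ and $\cB(v,t)$ by
$$g\sigma w_a=\sum_{b=0}^{p-1}w_b\,\cA_{ba},\qquad \cA=1+\hbar v\cB .$$
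Let $\tr\Lambda^k\cA$ be the sum of the principal $k\times k$ minors of $\cA$. In the next lemma $g$ may be any nonzero element of $\C((z^{-1}))$, with $A=(\hbar v)^{-1}(g\sigma-1)$.

\medskip
\noindent\textbf{Lemma 2.} Let $vU\subset U$ and $x=0$.

(i) $AU\subset U$ if and only if the entries of $\cB$ lie in $\C[v][[t]]$.

(ii) $T_k\tau=(\tr\Lambda^k\cA)\,\tau$ and $\cW_k\tau=(\tr\Lambda^k\cB)\,\tau$.

(iii) Let $N(v)=\prod_ig(z_i)$. Then $\det\cA|_{t=0}=N(v)(1+O(v^{-1}))$. Moreover $\det\cA|_{t=0}=N(v)$ if and only if $\tau$ is $p$-reduced.

\noindent\textbf{Proof.} (i) This follows from $Aw_a=\sum_bw_b\cB_{ba}$ and $Av=\kappa vA+1$.

(ii) Expand $e^{\xi(t,z)}(\mu^p-z^p)K(\mu,z)$ in $z^{-1}$. By (K2) and $vU\subset U$, its coefficients lie in $U[[t]]$. By the definition of $K$, they have the form $O(\mu^{p-1})e^{\xi(t,\mu)}$. Hence
$$(\mu^p-z^p)K(\mu,z)=\sum_{a=0}^{p-1}w_a(\mu)\tilde w_a(z)$$
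for some series $\tilde w_a$. At $(\mu,z)=(z_i,z_j)$ the left side is $pz_j^{p-1}\delta_{ij}$. So the matrix $\Psi(z)=(w_a(z_i))_{i,a}$ is invertible, and
$$K(\rho z_i,z_j)=\frac{p}{\hbar z_j}\big(\Psi(\rho z)\Psi(z)^{-1}\big)_{ij}.$$
By the definition of $\cA$, this gives
$$(\Psi\cA\Psi^{-1})_{ij}=\frac\hbar p\,\rho^{(1-p)/2}g(z_i)\,z_j\,K(\rho z_i,z_j).$$
We sum the principal $k\times k$ minors, using the Fay identity and the Cauchy determinant
$$\det_{i,j\in I}\frac1{\rho z_i-z_j}=\prod_{i\in I}\frac1{(\rho-1)z_i}\prod_{\substack{i,j\in I\\ i<j}}f_{ij}.$$
The result is the first formula. The second follows because the sum defining $\cW_k$ expresses $\tr\Lambda^k(\cA-1)$ through the $\tr\Lambda^j\cA$.

(iii) For $\tau=1$ and $g=1$ we have $\cA|_{t=0}=\mathrm{diag}(\rho^{a+(1-p)/2})$, which has determinant $1$. So (ii) gives $c^p\prod_{i<j}f_{ij}=1$, and therefore
\begin{equation}\label{Tp}
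T_p=N(v)\exp\Big(\sum_{j\geq1}p(\kappa^j-1)t_{jp}v^j\Big)\exp\Big(\sum_{j\geq1}\frac{1-\kappa^{-j}}{j}v^{-j}\partial_{jp}\Big).
\end{equation}
By (K3), $\partial_{jp}\tau=\gamma_j\tau$ for some constants $\gamma_j$. Thus
$$\det\cA|_{t=0}=N(v)\exp\sum_{j\geq1}\frac{1-\kappa^{-j}}j\gamma_jv^{-j},$$
which proves both claims. \hfill$\square$

\medskip
For a background $y$, put $\Delta(v)=\exp\sum_i(V(z_i)+\xi(t,z_i))$. It is a power series in $v$ and $t$ with $\Delta(0)=1$. By \eqref{Tp} and the formula for $E_0$, every $p$-reduced $f\in\C[[t]]$ satisfies, at $x=0$,
\begin{equation}\label{red}
T_pf=\frac{\Delta(\kappa v)}{\Delta(v)}f,\qquad E_0f=\frac{\Delta'(v)}{\Delta(v)}f .
\end{equation}

\noindent\textbf{Theorem 1.} Let $\tau_q$ be a $p$-reduced tau function of the $q$-KP hierarchy, and let $y$ be a background. The following are equivalent.

(a) $\tau_q$ satisfies the deformed string equation.

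(b) $W_{0,1}\tau_q=0$.

(c) $W_{a,b}\tau_q=0$ for all $a,b\geq0$.

(d) $\cW_k(v)\tau_q$ contains no negative powers of $v$, for $k=1,\dots,p$.

\noindent When such a $\tau_q$ exists, the linear map $W:v^aA^b\mapsto W_{a,b}$, $a,b\geq0$, satisfies $[W(B),W(B')]=W([B',B])$. In particular, the operators $L_k=W_{k+1,1}$, $k\geq-1$, satisfy
\begin{equation}\label{vir}
[L_k,L_l]=\frac{\kappa^{k+1}-\kappa^{l+1}}{\kappa-1}\big(L_{k+l}+\hbar W_{k+l+2,2}\big).
\end{equation}

\noindent\textbf{Proof.} We may take $x=0$. Clearly (c) implies (b). By (K3), (b) implies (a), and by Lemma 2, (a) implies (d).

Assume (d), and compare the coefficients of $v^1$ in $T_p\tau=\sum_k(\hbar v)^k\cW_k\tau$. By \eqref{red} the left side gives $\hbar\Delta'(0)\tau$. On the right only $k=1$ contributes. Since $\cW_1=E_1$, the series $E_1\tau$ and $E_0\tau$ have the same coefficient of $v^0$. By \eqref{WE}, $W_{0,1}$ is the coefficient of $v^0$ in $(E_1-E_0)/\hbar$, so (b) holds.

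It remains to deduce (c) from (a). By Lemma 2(i), $\cA$ has no negative powers of $v$, and $\cA|_{v=0}=1$. Since $\kappa^n\neq1$ for $n\geq1$, the equation
$$\Phi(\kappa v)=\Phi(v)\cA(v),\qquad\Phi(0)=1,$$
has a unique matrix solution over $\C[[v,t]]$. By Lemma 2(ii) and \eqref{red}, $\det\cA=\Delta(\kappa v)/\Delta(v)$. The same uniqueness in the scalar case gives $\det\Phi=\Delta$. Consider
$$H(u,v)=\frac{\tr\big(\Phi(v)^{-1}\Phi(u)-1\big)}{u-v}\in\C[[u,v,t]].$$
We claim that
\begin{equation}\label{EH}
E_j(v)\tau=H(\kappa^jv,v)\,\tau,\qquad j\geq0 .
\end{equation}
For $j=0$ both sides equal $(\Delta'/\Delta)\tau$. For $j\geq1$, the matrix of $(g\sigma)^j$ in the basis $w_a$ is
$$\cA(v)\cA(\kappa v)\cdots\cA(\kappa^{j-1}v)=\Phi(v)^{-1}\Phi(\kappa^jv).$$
So \eqref{EH} is Lemma 2(ii) for $k=1$, with $\rho$ replaced by $\rho^j$ and $g$ by $g(z)\cdots g(\rho^{j-1}z)$. Now \eqref{WE} and \eqref{EH} give
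$$\sum_{a\in\Z}v^{-a-1}W_{a,b}\tau=\big[\partial_\kappa^bH(u,v)\big]_{u=v}\,\tau,$$
where $\partial_\kappa$ is the $\kappa$-derivative in $u$. The right side is a power series in $v$, which proves (c).

Finally, $[W(B),W(B')]-W([B',B])$ is a scalar by (K3). It annihilates $\tau$, so it is zero. Formula \eqref{vir} follows from $Av^n=\kappa^nv^nA+(n)_\kappa v^{n-1}$. \hfill$\square$

\medskip
The next theorem shows that this deformation is forced if the string equation is to hold between operators of finite order. No form of $P$ is assumed.

\medskip
\noindent\textbf{Theorem 2.} Let $L$ be a solution of the $q$-KP hierarchy. Suppose that, at $t=0$, the operator $Q=L^p$ and an operator $P$ are polynomials in $\partial_q$ over $\C[[x]]$, and that they satisfy \eqref{string} for some $\kappa\in\C$. Then $\kappa=q^{pm}$ for an integer $m\geq1$.

Moreover, with $\rho=q^m$, there are a background $y$ and a choice of $S$ such that $\tau_q$ is $p$-reduced, $Pw_q=Aw_q$ at $t=0$, and all constraints of Theorem 1 hold. Conversely, if $\rho=q^m$ and $AU\subset U$, then $P$ has finite order at $t=0$.

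\noindent\textbf{Proof.} We work at $t=0$. The operators $P$ and $Q$ lie in the ring $\C((x))[\theta]$. Setting $\theta=0$ is a homomorphism from this ring onto the commutative field $\C((x))$. Hence $[Q,P]\neq1$, that is, $\kappa\neq1$.

Put $C=S^{-1}PS-(1-\kappa)^{-1}\partial_q^{-p}$. Then $\partial_q^pC=\kappa C\partial_q^p$, and $C\neq0$ because $P$ is a polynomial in $\partial_q$. The leading coefficient $a(x)$ of $C$ satisfies $a(q^px)=\kappa a(x)$. So $\kappa=q^{pm}$ with $m\geq1$, and $a(x)$ is a constant multiple of $x^m$.

The operators $\theta^m\partial_q^r$, $r\in\Z$, satisfy the same equation as $C$. Since $\theta=1+(q-1)x\partial_q$, their leading coefficients are also nonzero multiples of $x^m$. Subtracting them in turn, we obtain $C=\theta^mG_0(\partial_q)$ with $0\neq G_0\in\C((z^{-1}))$. Hence, for $\rho=q^m$,
$$Pw_q=Bw_q,\qquad B=\frac1{\hbar v}(G\sigma-1),\qquad G=\hbar v\rho^{(p-1)/2}G_0 .$$
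The Taylor coefficients of $w_q$ in $x$ span $U$, so $vU\subset U$ and $BU\subset U$.

Apply Lemma 2 with $G$ in place of $g$. It shows that $\det\cA|_{t=0}$ is a polynomial in $v$ with constant term $1$, of degree $n=\deg G$. If $n=0$, then $B$ maps the elements of $U$ of degrees $0$ and $1$ to elements of negative degree, hence to zero. The leading coefficient $G_*$ of $G$ would then satisfy $G_*\rho^{k+(1-p)/2}=1$ for $k=0$ and $k=1$, which is impossible. So $n\geq1$.

Write $\det\cA|_{t=0}=\prod_{l=1}^n(1-v/\zeta_l^p)$, and put $g=\prod_l(1-z/\zeta_l)$. Then $\prod_ig(z_i)=\det\cA|_{t=0}$. By Lemma 2(iii), the leading coefficients of $g$ and $G$ have the same $p$-th power. After multiplying $\zeta_1$ by a power of $\omega$, we may assume that $G/g=1+O(z^{-1})$. Since $\rho$ is not a root of unity, there is a series $h=1+O(z^{-1})$ with $h(\rho z)/h(z)=G/g$.

Now replace $S$ by $Sh(\partial_q)$. This replaces $U$ by $hU$, and $B$ by $hBh^{-1}=A$ with background $y=(g-1)/(\hbar v)$. The matrix $\cA|_{t=0}$ is conjugated by a constant matrix, so the new tau function is $p$-reduced by Lemma 2(iii). Theorem 1 now applies.

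For the converse, $e_q(q^mxz)/e_q(xz)$ is a polynomial, so $Aw_q=O(z^r)e_q(xz)$ for some $r$. Subtracting a suitable sum $\sum_{0\leq k\leq r}a_k(x)\partial_q^kw_q$ leaves a series $O(z^{-1})e_q(xz)$ in $U[[x]]$. It vanishes, as in Lemma 1. \hfill$\square$

\medskip
We now solve the constraints for backgrounds of degree one. The series $f$ below is not assumed to be a tau function.

\medskip
\noindent\textbf{Theorem 3.} Let $y=z+O(1)$ as $z\to\infty$.

(i) There is a $p$-reduced KP tau function $Z$, with $Z(0)=1$, such that $Z(t+[x]_q)$ satisfies all conditions of Theorem 1.

(ii) If $f\in\C[[x,t]]$ and $W_{0,b}f=0$ for all $b\geq1$, then $f$ is $Z(t+[x]_q)$ times a series in $x$.

(iii) If $\rho$ is transcendental, the same conclusion holds for every $p$-reduced $f\in\C[[x,t]]$ which satisfies condition (d).

\noindent\textbf{Proof.} (i) The polynomial $N(v)$ has degree $p+1$, constant term $1$ and leading coefficient $-(-\hbar)^p$. Define $\beta_1,\dots,\beta_p$ by
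\begin{equation}\label{beta}
N(v)=1+\sum_{j=1}^p\beta_j(-\hbar v)^j-v(-\hbar v)^p,
\end{equation}
and consider the deformed Airy equation
\begin{equation}\label{airy}
(A^p+\beta_1A^{p-1}+\dots+\beta_p-v)\varphi=0,\qquad \varphi=1+\sum_{n\geq1}\varphi_nz^{-n}.
\end{equation}
The part of $A$ of highest degree is $z\sigma$, and $(z\sigma)^pz^{-n}=\rho^{-pn}z^{p-n}$. So \eqref{airy} is a recursion
\begin{equation}\label{rec}
(\rho^{-pn}-1)\varphi_n=\sum_{l=1}^{M}\sum_{j=0}^pC_{jl}\,\rho^{-jn}\varphi_{n-l},\qquad n\geq1,
\end{equation}
where $M$ and $C_{jl}$ do not depend on $n$, $\varphi_0=1$, and $\varphi_n=0$ for $n<0$. It has a unique solution.

Let $U$ be the span of the series $A^k\varphi$, $k\geq0$. Since $A^k\varphi$ has degree exactly $k$, the space $U$ defines a tau function $Z$, and $AU\subset U$. From $v\varphi\in U$ and $vA=\kappa^{-1}(Av-1)$ we obtain $vU\subset U$.

At $t=0$, the series $\varphi,\dots,A^{p-1}\varphi$ differ from $w_0,\dots,w_{p-1}$ by a constant triangular matrix. Hence $\cB|_{t=0}$ is conjugate to the companion matrix of $\lambda^p+\beta_1\lambda^{p-1}+\dots+\beta_p-v$. By \eqref{beta}, $\det(1+\hbar v\cB)|_{t=0}=N(v)$. So $Z$ is $p$-reduced by Lemma 2(iii).

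(ii) After substituting $t\to t-[x]_q$ and expanding in $x$, we may assume that $x=0$ and $f\in\C[[t]]$. Subtracting $f(0)Z$, we may also assume that $f(0)=0$. Suppose that $f\neq0$, and let $f_d$, $d>0$, be its lowest homogeneous part.

The operator $W_{0,b}$ lowers the degree by at most $b$, and the part which lowers it by $b$ is $\widehat{(z\sigma)^b}$. Therefore $\widehat{(z\sigma)^b}f_d=0$ for all $b\geq1$. Now $z\sigma=\Gamma z\Gamma^{-1}$, where $\Gamma z^n=\rho^{n(n-p)/2}z^n$. The diagonal operator $\Gamma$ acts on the Fock space by rescaling the Schur polynomials. So one invertible, degree-preserving operator conjugates every $\widehat{(z\sigma)^b}$ to $\partial_b$. Their joint kernel thus consists of the constants, which contradicts $d>0$.

(iii) Make the same reductions. Let $\cT_k$ be the current \eqref{T} with $g$ replaced by $z$, and let $\cT_{k,m}$ be its coefficient of $v^{-m}$. For any $m\in\Z$, the coefficient of $v^{-m}$ in $\cW_k$ lowers the degree by at most $k+pm$, and its leading part is $\cT_{k,m}$. Hence (d) gives $\cT_{k,m}f_d=0$ for $m\geq1$.

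For $1\leq k<p$, take the coefficient of $v^k$ in $T_pf=\sum_j(\hbar v)^j\cW_jf$. The terms with $j>k$ vanish by (d). The terms with $j<k$ do not lower the degree, and by \eqref{red} neither does the left side. So $\cT_{k,0}f_d=0$ as well.

Now let $\rho^{1/2}\to1$. Put $\alpha_n=\partial_n$ and $\alpha_{-n}=nt_n$ for $n>0$. Then
$$c=1+O(\hbar^2),\quad f_{ij}=1+O(\hbar^2),\quad X(\rho z,z)=1+\frac\hbar p\sum_{n\neq0}\alpha_nz^{-n}+O(\hbar^2).$$
For $1\leq k<p$, the $k$-th elementary symmetric function of $z_0,\dots,z_{p-1}$ is zero, and its partial derivative in $z_i$ equals $(-z_i)^{k-1}$. It follows that
$$\hbar^{-1}\cT_{k,m}\longrightarrow(-1)^{k-1}\partial_{k+pm},\qquad 1\leq k<p,\quad m\geq0 .$$
Consider the linear system $\hbar^{-1}\cT_{k,m}f_d=0$, for these $k$ and $m$, on $p$-reduced polynomials of degree $d$. Its entries lie in $\mathbb{Q}(\omega)(\rho^{1/2})$, and its limit at $\rho^{1/2}=1$ has only the zero solution. Some maximal minor is therefore a nonzero rational function. It does not vanish at a transcendental $\rho$, so $f_d=0$, a contradiction. \hfill$\square$

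\medskip
Each step of \eqref{rec} divides by a factor which vanishes at $\rho=1$. The constraints show that all the resulting poles cancel.

\medskip
\noindent\textbf{Theorem 4.} Let $y=z+O(1)$ be independent of $\rho$.

(i) The Taylor coefficients of $Z$ are rational functions of $\rho^{1/2}$, regular at $\rho^{1/2}=1$. There $Z$ becomes the $p$-reduced tau function which satisfies the classical string equation with $dV/dv=y$. For $y=z$ this is the generalized Kontsevich partition function, and for $p=2$ the Witten-Kontsevich tau function, up to a rescaling of the times.

(ii) If $|\rho|\neq1$, there is $R>0$ such that $Z$ is the Taylor series of a holomorphic function on the whole space $\{t:\sum|t_n|R^n<\infty\}$. If also $|q|\neq1$, then $Z(t+[x]_q)$ is holomorphic for small $x$ and entire in any finite set of times.

\noindent\textbf{Proof.} (i) By \eqref{WE}, the matrix elements of $W_{a,b}$ between monomials in $t$ are rational in $\rho^{1/2}$. We first check that they are regular at $1$.

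Every coefficient of $\log g$ is divisible by $\hbar$. So the coefficients of $V$ are regular at $\rho=1$, and there $dV/dv=y$. A matrix element of $X(\mu,z)$ is a Laurent polynomial in $\mu$ and $z$, and the poles of the two terms of $F$ at $\mu=z$ cancel. Thus each homogeneous component of a matrix element of $F$ is a power of $z$ times a function of $(\mu/z,\rho)$ which is analytic at $(1,1)$. Up to conjugation by $\mu^{(p-1)/2}$, the operator $D^b_\mu$ is $(b)_\kappa!$ times the divided difference in $\mu^p$ at the points $v,\kappa v,\dots,\kappa^bv$. This tends to the $b$-th derivative, which proves regularity.

Let $Z_d$ be the part of $Z$ of degree $d$. The parts of degree $d-b$ of the equations $W_{0,b}Z=0$, $1\leq b\leq d$, form a linear system
$$\widehat{(z\sigma)^b}\,Z_d=\text{a linear expression in }Z_0,\dots,Z_{d-1}.$$
Its coefficients are rational in $\rho^{1/2}$ and regular at $1$. Its left side is injective for every admissible $\rho$, by the proof of Theorem 3(ii). It is also injective at $\rho^{1/2}=1$, where it is $(\partial_bZ_d)_{b\leq d}$. By Cramer's rule and induction, $Z_d$ is rational and regular at $1$.

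The Hirota equations, the $p$-reduction and the equation $W_{0,1}Z=0$ pass to the limit coefficient by coefficient. For $y=z$ these properties characterize the generalized Kontsevich partition function \cite{kontsevich,avm}.

(ii) We use the classical convergence argument for $q$-difference equations \cite{adams}. For $|\rho|\neq1$, the ratios $|\rho^{-jn}|/|\rho^{-pn}-1|$ with $0\leq j\leq p$ and $n\geq1$ are bounded. By \eqref{rec}, $|\varphi_n|\leq C\sum_{l=1}^M|\varphi_{n-l}|$ for a constant $C$, so $\varphi$ converges for large $|z|$.

Thus $U=\gamma\,\C[z]$, where $\gamma$ is the $\C[v]$-linear map which sends $z^k$ to $A^k\varphi$ for $0\leq k<p$. As a $p\times p$ matrix function of $v$, the map $\gamma$ is holomorphic near $\infty$, and its value there is triangular and invertible. Hence the closure of $U$ in $L^2$ of a large circle is a point of the Segal-Wilson Grassmannian. The tau function of such a point is holomorphic on the group of functions $e^{\xi(t,z)}$ which are holomorphic on the closed disc bounded by that circle, and its Taylor series is the formal tau function \cite[Sections 3 and 8]{sw}. Take $R$ larger than the radius. For $|q|\neq1$ the numbers $|1-q^n|$ are bounded away from zero, so $[x]_q$ lies in the stated space when $|(1-q)x|R<1$. \hfill$\square$

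\medskip
\noindent\textbf{Remark 1.} The operators of \cite{thc} are obtained by letting $\rho^{1/2}\to1$ with $q$ fixed. Let $\tilde t$ be $t+[x]_q$ shifted by the coefficients of $V$. Put $\alpha_n=\partial_n$ and $\alpha_{-n}=n\tilde t_n$ for $n>0$, and
$$J=\frac1p\sum_{n\neq0}\alpha_nv^{-n/p-1},\qquad s=\frac{1-p^{-2}}{24v^2}.$$
By Taylor expansion of $F$, the limit of $\sum_aW_{a,b}v^{-a-1}$ is the sum over the $p$ branches of
$$\tfrac12(:\!J^2\!:+J')+s\quad(b=1),\qquad
\tfrac13(:\!J^3\!:+3:\!JJ'\!:+J'')+2sJ+s'\quad(b=2).$$
Let a prime on a sum exclude indices divisible by $p$. On $p$-reduced series the limit of $L_k$, $k\geq-1$, is then
$$\frac1{2p}\sideset{}{'}\sum_{i+j=kp}:\!\alpha_i\alpha_j\!:+\ \delta_{k,0}\Big(\frac p{24}-\frac1{24p}\Big).$$
On $p$-reduced solutions of these constraints, the limit of $3p^2W_{m+2,2}$, $m\geq-2$, is
$\sum'_{i+j+l=mp}:\!\alpha_i\alpha_j\alpha_l\!:$. These are the operators $L_k$ and $w_m$ of Theorems 3 and 4 of \cite{thc}, with the shift by $V$ made explicit. (For $k\geq1$ the quadratic term of $L_k$ consists of $\partial_i\partial_j$; it is printed there as $ij\tilde t_i\tilde t_j$.) Relation \eqref{vir} becomes $[L_k,L_l]=(k-l)L_{k+l}$.

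\medskip
\noindent\textbf{Remark 2.} Let $p=2$ and $y=z$. Then $g=1+\hbar z^3$, and \eqref{airy} is $A^2\varphi=z^2\varphi$. After cancelling a factor $g$, it reads
$$\kappa^{-1}(1+\hbar\rho^3z^3)\sigma^2\varphi-(1+\kappa^{-1})\sigma\varphi+(1-\hbar z^3)\varphi=0 .$$
Hence $\varphi=Z(-[z^{-1}])$ is a basic hypergeometric series in $z^{-3}$, with
$$\frac{\varphi_{3n}}{\varphi_{3n-3}}=\frac{(1-\rho^{5/2-3n})(1-\rho^{1/2-3n})}{(\rho^2-1)(1-\rho^{-6n})}
\longrightarrow\frac{(6n-5)(6n-1)}{48n}\qquad(\rho^{1/2}\to1).$$
The limit is the divergent Airy series $1+\frac5{48}z^{-3}+\cdots$. So Theorem 4(ii) fails for the solution of the undeformed constraints.

\section{Conclusions and discussions}

Theorem 1 places the Virasoro and W-constraints of the $p$-reduced $q$-KP hierarchy in a one-parameter family of constraints of all spins, equivalent to the string equation $QP-\kappa PQ=1$. By Theorem 2, the members with $\kappa=q^{pm}$ account for all solutions of finite order. The simplest choice is $\rho=q$. Then
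$$X_q(qz,z)=(1+(q-1)xz)X(qz,z),$$
so the currents $T_k$ are polynomial in $x$, while the undeformed constraints are infinite series in $x$. For $|q|\neq1$ and $y=z$, Theorems 3 and 4 give a convergent $q$-KP tau function which is determined by the constraints up to a factor depending on $x$. It tends coefficientwise to the generalized Kontsevich partition function as $q\to1$.

Some questions remain open. Uniqueness from the operators $W_{0,b}$ holds for every $\rho$ which is not a root of unity, but uniqueness from the currents $\cW_k$ has been proved only for transcendental $\rho$. We have not treated roots of unity, or W-algebras with two independent deformation parameters. We also do not know an interpretation of the coefficients of $Z$ as intersection numbers.

\end{document}
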